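\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The Gaussian Threshold for Topological Bands in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuchment showed that an isolated band can be spanned by an overcomplete family of exponentially decaying Wannier functions. Dubail and Read showed that compactly supported functions can span only stably trivial bands. In this paper we locate the threshold between these two results, in every dimension and with or without time-reversal symmetry. Decay faster than every Gaussian forces stable triviality. Conversely, after an arbitrarily small deformation, every band is spanned by functions with Gaussian decay and is an isolated, exactly flat band of a Hamiltonian with Gaussian hopping. In particular the three-dimensional strong topological insulator has an analogue of the Kapit--Mueller model. The construction uses a quaternionic vector bundle on a power of the Jacobian of a real algebraic curve.
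\end{abstract}

\section{Introduction}

The topology of a band limits how well its states can be localized. For orthonormal Wannier bases this goes back to Thouless \cite{Thouless}, and the optimal decay in Chern bands, a power law, is now known in dimensions two and three \cite{MPPT,BTY,BTY3}. Much faster decay becomes possible when the spanning functions are allowed to be overcomplete. The question of how much faster arises in the following related settings.

\medskip
{\bf 1. Wannier frames.} Kuchment \cite{Kuchment} proved that, whatever its topology, an isolated band has a tight frame consisting of the translates of finitely many exponentially decaying functions; see also \cite{AK,CMM}. On the other hand, a band spanned by compactly supported functions is stably trivial. This is the no-go theorem of Dubail and Read \cite{DR}, extended to time-reversal invariant bands by Read \cite{Read}. Its proof uses the algebraic $K$-theory of Laurent polynomials and does not apply to functions with tails.

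\medskip
{\bf 2. Flat bands.} Replacing a gapped Hamiltonian by a spectral projection makes a band exactly flat, at the price of exponentially decaying hopping. With hopping of finite range, an isolated flat band is stably trivial \cite{CMST,DR,Read}. How flat a topological band can be at a given range is studied in \cite{LAT}.

\medskip
{\bf 3. The Kapit--Mueller model.} In two dimensions there are isolated, exactly flat Chern bands with Gaussian hopping \cite{KM}. These models and their descendants \cite{Shen,LiWu} are built from Landau levels or, equivalently, from theta functions. Adding a time-reversed copy gives a flat quantum spin Hall band.

\medskip
{\bf 4. Three dimensions.} The strong topological insulator of Fu, Kane and Mele \cite{FKM} is not the sum of a band and its time reverse, so the last construction does not reach it. There are finite-range models in which such a band is nearly flat \cite{WF}, and recent ones in which it is exactly flat but touches other bands \cite{Song}. We know of no earlier model with an isolated flat band of this type and Gaussian hopping.

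\medskip
In this paper we show that Gaussian decay is the threshold in all of these settings. Every topological type attains it, and no stably nontrivial type goes beyond it. The result can also be read as an Oka principle with growth conditions on $(\C^*)^d$, a subject initiated by Cornalba and Griffiths \cite{CG}. The growth that occurs here, $\exp(C\sum_j\log^2|z_j|)$, is much slower than the finite order growth that they consider.

\section{Results}

We consider the lattice $\Z^d$ with $N$ orbitals per site and Brillouin torus $\T^d=\R^d/2\pi\Z^d$. A {\it band} of rank $m$ is a continuous family $E$ of $m$-dimensional subspaces $E_k\subset\C^N$, $k\in\T^d$. We write $P_E(k)$ for the orthogonal projection onto $E_k$.

We treat three symmetry classes together. In class A there is no symmetry, and all conditions involving $\Theta$ below are to be ignored. In classes AI and AII we are given an antiunitary operator $\Theta$ on $\C^N$, with $\Theta^2=1$ and $\Theta^2=-1$ respectively, and we require
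\[
\Theta E_k=E_{-k}.
\]
Isomorphisms must commute with $\Theta$. A band is {\it trivial} if it is isomorphic to a constant one, and {\it stably trivial} if it becomes trivial after a trivial band is added. A nonzero Chern number, or a nontrivial weak or strong $\Z_2$ index, rules out stable triviality.

A function $w$ on $\Z^d$ has {\it Gaussian rate} $a>0$ if $|w(n)|\le Ce^{-a|n|^2}$ for some $C$. A {\it Wannier frame} of $E$ is a finite set of summable functions $w_j:\Z^d\to\C^N$ such that the vectors
\[
\hat w_j(k)=\sum_n w_j(n)e^{in\cdot k}
\]
span $E_k$ for every $k\in\T^d$. These are the Wannier-type functions of \cite{DR,Read}. The functions $\Theta w_j$ can always be added to the frame.

A {\it Hamiltonian} is a Hermitian matrix function $H(k)=\sum_n H_ne^{in\cdot k}$ with summable hopping $H_n$ and with $\Theta H(k)\Theta^{-1}=H(-k)$. The band $E$ is a {\it flat band} of $H$ if $E_k=\ker H(k)$ for all $k$. Since the rank is constant, such a band is separated from the rest of the spectrum by a gap.

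\begin{thm}[Gaussian decay is attained]\label{thm:main}
Let $E$ be a band of class A, AI or AII, in any dimension, and let $\varepsilon>0$. There exist a band $E'\cong E$, with the same $N$ and $\Theta$, and a number $a>0$ such that $\sup_k\|P_{E'}(k)-P_E(k)\|<\varepsilon$ and
\begin{itemize}
\item[\rm(i)] $E'$ has a Wannier frame of Gaussian rate $a$;
\item[\rm(ii)] $E'$ is a flat band of a Hamiltonian $H\ge0$ whose hopping has Gaussian rate $a$.
\end{itemize}
\end{thm}

Our second result shows that this cannot be improved. Let $\omega_d$ be the volume of the unit ball in $\R^d$, and put
\[
c_d=d!\,\omega_d\,(2/\pi)^{d-2},\qquad\text{so that}\quad c_2=2\pi,\quad c_3=16.
\]

\begin{thm}[Faster decay is impossible]\label{thm:nogo}
Let $E$ be a band of rank $m$ and class A, AI or AII. Suppose that $E$ has a Wannier frame of Gaussian rate $a>c_d\,m$, or that $E$ is a flat band of a Hamiltonian whose hopping has Gaussian rate $a>c_d\,(N-m)$. Then $E$ is stably trivial.
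\end{thm}

\begin{rem}
Thus a stably nontrivial isomorphism type contains a band with a Wannier frame of decay $O(e^{-a|n|^s})$, for some $a>0$, if and only if $s\le2$. The same holds for the hopping of flat-band Hamiltonians. Theorem \ref{thm:nogo} contains the no-go theorems of \cite{CMST,DR,Read} for Wannier frames and flat bands in these three classes.
\end{rem}

\begin{rem}
Discarding the terms with $|n|>R$ changes the Hamiltonian of Theorem \ref{thm:main} by $O(e^{-a'R^2})$, for any $a'<a$. Hence every band is isomorphic, for all large $R$, to the lowest band of a Hamiltonian of range $R$ with bandwidth $O(e^{-a'R^2})$, while the norm stays bounded and the gap stays bounded below. Truncating an exponentially decaying projection gives only $O(e^{-cR})$.
\end{rem}

\begin{rem}
What is sharp here is the exponent $2$. We do not claim that $c_d$ is optimal, or that the frames in Theorem \ref{thm:main} are tight. Chiral, particle-hole and point group symmetries are not considered.
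\end{rem}

\section{The Preliminaries}

{\bf Complex momenta.} Let $X=\C^d/2\pi\Z^d\cong(\C^*)^d$, with points $k=x+iy$. If the Fourier coefficients of $f$ have Gaussian rate $a$, then completing the square in $\sum_n e^{-a|n|^2-n\cdot y}$ shows that $f$ is holomorphic on $X$ and
\begin{equation}\label{eq:growth}
|f(x+iy)|\le Ce^{|y|^2/4a}.
\end{equation}
Conversely, (\ref{eq:growth}) implies that the coefficients have rate $a$, as one sees by computing the $n$th coefficient on the torus $y=-2an$. The functions satisfying (\ref{eq:growth}) for some $a>0$ form a ring $\mathcal G$. As a ring of functions on $\T^d$ it contains the trigonometric polynomials and is closed under complex conjugation.

Time reversal extends to the antiholomorphic involution $\sigma(k)=-\bar k$ of $X$. It acts on vector functions by $(\Theta u)(k)=\Theta\, u(\sigma k)$, so that $\Theta\hat w=\widehat{\Theta w}$. Note that $\sigma$ preserves {\it every} torus
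\[
T_y=\T^d+iy
\]
and acts on it by $x\mapsto-x$.

\medskip
{\bf The $K$-groups.} A bundle of class AI or AII on $\T^d$ is a complex vector bundle with an antilinear map $\Theta$ covering $k\mapsto-k$, with $\Theta^2=\pm1$. We use the following standard facts \cite{Atiyah,Dupont,Kitaev}. Exact sequences of such bundles split, every bundle is a summand of a trivial one, and equivariantly homotopic maps induce isomorphic pull-backs.

The Grothendieck group of bundles of class A is $K(\T^d)$. As a ring it is generated by line bundles of Chern number $\pm1$, one pulled back from each coordinate two-torus.

The groups for the classes AI and AII are $KR^{-j}(\T^d)$ with $j=0$ and $j=4$ modulo $8$. The tensor product of bundles, with the symmetry $\Theta\otimes\Theta$, induces the product in $KR^*$. By Atiyah's $(1,1)$ periodicity there are classes $\mathsf x_i\in KR^{-1}(\T^d)$, pulled back from the coordinate circles, such that
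\begin{equation}\label{eq:KR}
KR^{-j}(\T^d)=\bigoplus_{S\subset\{1,\dots,d\}}KO_{j-|S|}\cdot\prod_{i\in S}\mathsf x_i .
\end{equation}
Here $KO_n=\Z,\Z_2,\Z_2,0,\Z,0,0,0$ for $n=0,\dots,7$ modulo $8$. We call the coefficient of $\mathsf x_1\cdots\mathsf x_d$ the {\it top coefficient}. All the other terms in (\ref{eq:KR}) are pulled back from tori of lower dimension.

\medskip
{\bf Plan of the proofs.} For Theorem \ref{thm:nogo} we show that a function with a large rate in (\ref{eq:growth}) has too few zeros to meet every $T_y$. Applied to a minor of the frame, this gives a torus on which the continued band is trivial.

For Theorem \ref{thm:main} we first show that it suffices to realize generators of the $K$-groups, and that algebraic bundles on real abelian varieties give bands with Gaussian frames. Everything then reduces to one band of class AII on $\T^4$ with odd top coefficient. This parity is a product of signs at the $16$ fixed points of time reversal. We construct a real function on the fourth power of a curve which divides a sum of four squares and is negative at exactly one of $16$ chosen points. We then transport it to the Jacobian, where it produces the required bundle.

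\section{The Zero-Free Torus Lemma}

In this section we prove Theorem \ref{thm:nogo}. The function $\mathcal N$ in the next proof is Ronkin's function, familiar from the theory of amoebas \cite{PR}.

\begin{lemma}\label{lemma:torus}
Let $f\not\equiv0$ be holomorphic on $X$, with $|f(x+iy)|\le Ce^{b|y|^2}$ and $b<1/(4c_d)$. Then there is a torus $T_y$ on which $f$ has no zeros.
\end{lemma}

\begin{proof}
The function
\[
\mathcal N(y)=(2\pi)^{-d}\int_{\T^d}\log|f(x+iy)|\,dx
\]
is locally integrable. By the Poincar\'e--Lelong formula, the Euclidean Laplacian of $\log|f|$ is $2\pi$ times the $(2d-2)$-dimensional volume on $Z=\{f=0\}$, counted with multiplicity. Hence $\Delta\mathcal N$ is $(2\pi)^{1-d}$ times the image of this measure under $k\mapsto y$.

Suppose that every $T_y$ contains a point of $Z$. The open ball of radius $\pi$ about this point is embedded in $X$. By Lelong's inequality \cite[Ch.~3]{GH}, the part of $Z$ in the ball has volume at least $\pi^{d-1}\pi^{2d-2}/(d-1)!$. So $\Delta\mathcal N$ gives mass at least $(\pi^2/2)^{d-1}/(d-1)!$ to every ball of radius $\pi$ in $\R^d$.

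Let $\widetilde{\mathcal N}(y)$ be the mean of $\mathcal N$ over the ball of radius $\pi$ about $y$. It is continuous, and in the sense of distributions
\[
\Delta\widetilde{\mathcal N}\ \ge\ \frac{(\pi^2/2)^{d-1}}{(d-1)!\,\omega_d\,\pi^d}=\frac{d}{2c_d}.
\]
Thus $\widetilde{\mathcal N}(y)-|y|^2/(4c_d)$ is subharmonic on $\R^d$. By the bound on $f$ it tends to $-\infty$ at infinity. This contradicts the maximum principle.
\end{proof}

The continued frame may lose rank between $T_0$ and $T_y$. We get past such points with a free resolution, as is done for polynomial frames in \cite{DR,Read}.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $\{w_j\}$ be a frame of rate $a>c_dm$, enlarged so that its linear span is $\Theta$-invariant. Let $\mathcal E\subset\cO_X^N$ be the coherent analytic sheaf generated by the $\hat w_j$. The minors of order $m+1$ of the matrix $(\hat w_j)$ vanish on $T_0$, hence on $X$. Therefore $\mathcal E$ is a subbundle of rank $m$ on the open set where this matrix has rank $m$. This set contains $T_0$, and $\mathcal E|_{T_0}=E$.

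Choose constant linear combinations $u_1,\dots,u_m$ of the $\hat w_j$ which are independent at $k=0$. In class AI we choose them among the invariant functions $\hat w_j+\Theta\hat w_j$ and $i(\hat w_j-\Theta\hat w_j)$. In class AII we choose them in pairs $\hat w_j,\Theta\hat w_j$, which is possible because $E_0$ is a vector space over the quaternions. Some minor $f$ of order $m$ of $(u_1,\dots,u_m)$ is not identically zero, and $|f|\le Ce^{m|y|^2/4a}$. By Lemma \ref{lemma:torus}, $f$ has no zeros on some torus $T_{y_0}$. So $\mathcal E$ is a bundle near $T_{y_0}$, and the $u_i$ trivialize $\mathcal E|_{T_{y_0}}$ compatibly with $\Theta$.

The tubes $\Omega_R=\{|y|<R\}$ are Stein and $\sigma$-invariant. By Cartan's Theorem A, a coherent sheaf on $\Omega_R$ is generated over $\Omega_{R-1}$ by finitely many sections. If the sheaf carries $\Theta$, we add the $\Theta$-images of these sections and obtain an equivariant surjection from a trivial bundle. Starting with a large $R$ and repeating this $d$ times, we get an equivariant exact sequence
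\[
0\to\mathcal V\to\cO^{r_{d-1}}\to\dots\to\cO^{r_0}\to\mathcal E\to0
\]
on a tube containing $T_0$ and $T_{y_0}$. The local rings of $X$ are regular of dimension $d$, so $\mathcal V$ is locally free on the whole tube by the syzygy theorem.

Where $\mathcal E$ is locally free the sequence is exact on fibres. Hence for $y=0$ and $y=y_0$ we have, in the $K$-group of the given class,
\[
[\mathcal E|_{T_y}]=(-1)^d[\mathcal V|_{T_y}]+\sum_{i=0}^{d-1}(-1)^i[\C^{r_i}].
\]
The tori $T_{\tau y_0}$, $0\le\tau\le1$, form an equivariant homotopy, so the right-hand side is the same for both values of $y$. Thus $[E]=[\mathcal E|_{T_{y_0}}]$ is the class of a trivial bundle, and $E$ is stably trivial.

Finally, if $E=\ker H$, then the columns of $H$ give a Wannier frame of the band $E^\perp$, which has rank $N-m$. If the rate exceeds $c_d(N-m)$, then $E^\perp$ is stably trivial, and so is $E$.
\end{proof}

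\section{Structure of Gaussian bands}

We now turn to Theorem \ref{thm:main}. Call a band {\it Gaussian} if it is spanned by finitely many vectors with entries in $\mathcal G$, and call a bundle Gaussian if it is isomorphic to such a band. Trivial bundles are Gaussian. The property is preserved by direct sums, tensor products, pull-backs under coordinate projections, and restriction to $k_d=0$ or $k_d=\pi$.

\begin{lemma}\label{lemma:complement}
If the band $E$ is Gaussian, then so is $E^\perp$. Moreover $E$ is a flat band of a Hamiltonian $H\ge0$ with entries in $\mathcal G$.
\end{lemma}

\begin{proof}
Let $U$ be the matrix whose columns are the spanning vectors. Then $E_k^\perp=\ker U(k)^*$, and $U^*$ has entries in $\mathcal G$ and constant rank $m$. For each choice of $m$ rows and $m+1$ columns of $U^*$, form the vector supported on these columns whose entries are the signed minors of order $m$. By Cramer's rule these vectors lie in the kernel and span it at every $k$. So $E^\perp$ is Gaussian.

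Now let $v_1,\Theta v_1,\dots,v_r,\Theta v_r$ span $E^\perp$ and have entries in $\mathcal G$. The sum of $v(k)v(k)^*$ over this list is the required $H(k)$.
\end{proof}

The next lemma adapts a standard argument on approximation by algebraic bundles; compare \cite{Swan} and \cite[Ch.~12--13]{BCR}.

\begin{lemma}\label{lemma:approx}
Suppose that the class $[E]$ of a band lies in the subgroup of the $K$-group generated by Gaussian bundles. Then the conclusion of Theorem \ref{thm:main} holds for $E$.
\end{lemma}

\begin{proof}
Write $[E]=[F_1]-[F_2]$ with Gaussian bands $F_1,F_2$. Then $[E]$ differs from $[F_1\oplus F_2^\perp]$ by a trivial class. So there are a Gaussian band $F$ and an isomorphism
\[
(\varphi,\psi):F\to E\oplus\C^r .
\]
Extend $\varphi$ and $\psi$ by zero on $F^\perp$ to continuous matrix functions. Let $\varphi',\psi'$ be their Fej\'er means of high order. These are trigonometric polynomials which approximate $\varphi,\psi$ uniformly and still commute with time reversal.

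The map $\psi'$ is surjective on each fibre of $F$. Hence $F^\perp+\operatorname{Im}\psi'^*$ has constant rank and is a Gaussian band. By Lemma \ref{lemma:complement}, its orthogonal complement $F'=F\cap\ker\psi'$ is Gaussian. It is uniformly close to $F\cap\ker\psi$, which $\varphi$ maps isomorphically onto $E$. Therefore $E'=\varphi'F'$ is a Gaussian band, as close to $E$ as we wish. When $\|P_{E'}-P_E\|<1$, the projection $P_{E'}$ restricts to an isomorphism $E\to E'$. This gives (i), and Lemma \ref{lemma:complement} gives (ii).
\end{proof}

Our source of Gaussian bundles is algebraic geometry. By a {\it real variety} we mean a complex algebraic variety defined over $\R$. We write $\sigma$ for its conjugation and $\bar f(p)=\overline{f(\sigma p)}$ for the conjugate of a function. A coherent algebraic sheaf is {\it real} or {\it quaternionic} if it carries an antilinear map $\Theta$ covering $\sigma$, with $\Theta^2=1$ or $\Theta^2=-1$ respectively.

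\begin{lemma}\label{lemma:abelian}
Let $V$ be a quaternionic vector bundle on a real abelian variety $A$. Let $\iota:X\to A$ be induced by a complex affine map of the universal covers, and suppose that $\iota\sigma=\sigma\iota$. Then $\iota^*V|_{T_0}$ is a Gaussian bundle of class AII.
\end{lemma}

\begin{proof}
Choose a real line bundle $\cL$ on $A$ so ample that $V\otimes\cL$ and $V^*\otimes\cL$ are generated by global sections. Put $W=H^0(V\otimes\cL)$ and $W'=H^0(V^*\otimes\cL)^*$. These are quaternionic vector spaces, and we give $W'$ an inner product for which $\Theta$ is antiunitary. Evaluation gives equivariant maps
\begin{equation}\label{eq:eval}
W\otimes\cL^{-1}\longrightarrow V\longrightarrow W'\otimes\cL ,
\end{equation}
the first surjective and the second injective on every fibre. Their composition is a matrix of sections of $\cL^2$.

We now trivialize $\iota^*\cL$. A line bundle on a complex torus has a Hermitian metric with translation-invariant curvature \cite[Ch.~2, \S6]{GH}. Taking the geometric mean with its conjugate, we may assume that the metric on $\cL$ is $\Theta$-invariant. Let $e_1$ be a holomorphic frame of the pull-back of $\cL$ to $\C^d$. The matrix $h_{jl}=-\partial_j\bar\partial_l\log\|e_1\|$ is constant and Hermitian. Invariance under $k\mapsto-\bar k$ makes it symmetric, hence real. The quadratic form $B(y)=2\sum h_{jl}y_jy_l$ has the same complex Hessian. So, after multiplying $e_1$ by the exponential of an entire function, we have $\|e_1\|=e^{-B(y)}$.

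The translate of $e_1$ by $2\pi n$ has the same norm as $e_1$, so it is a constant unimodular multiple of $e_1$. These constants form a character $e^{2\pi i\tau\cdot n}$ with $\tau\in\R^d$. Hence $e=e^{-i\tau\cdot k}e_1$ is a frame of $\iota^*\cL$ on $X$, and
\[
\|e\|=\exp(\tau\cdot y-B(y)).
\]
The frame $\Theta e$ has this norm as well, so it is a constant multiple of $e$. Adjusting a phase, we get $\Theta e=e$.

By means of $e$, the second map in (\ref{eq:eval}) identifies $\iota^*V|_{T_0}$ with a band in $W'$. This band is spanned by the columns of a matrix with entries $\iota^*s/e^2$, where $s\in H^0(\cL^2)$. Since $\|s\|$ is bounded on $A$, these entries are $O(\|e\|^{-2})$ and belong to $\mathcal G$.
\end{proof}

\section{The Two-Squares Lemma}

Consider the polynomials
\[
\Phi(r)=r(r-6)(r-12),\qquad Q(t)=(t-1)(t-3)(t-11),\qquad \gamma(t,s)=(t+s-6)(t+s-12).
\]
Let $\Gamma$ be the smooth projective real curve with function field
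\[
\R(\Gamma)=\R(t)\bigl(\sqrt t,\ \sqrt{Q(t)},\ \rho_1,\ \rho_3,\ \rho_{11}\bigr),\qquad \rho_j^2=\gamma(j,t).
\]
Explicitly,
\[
\rho_1^2=(t-5)(t-11),\qquad\rho_3^2=(t-3)(t-9),\qquad\rho_{11}^2=(t+5)(t-1).
\]
We need three properties of this curve.

First, the five radicands are independent modulo squares in $\C(t)$. Indeed, $t,\rho_1^2,\rho_3^2,\rho_{11}^2$ have the roots $0,5,9,-5$ respectively, each of which is a root of no other radicand, and $Q$ is not a square. So $\Gamma$ is irreducible over $\C$, and the $\rho_j$ are linearly independent over $\C(t)$. The covering $t$ has degree $32$ and eight branch points, so $\Gamma$ has genus $g=33$.

Second, all five radicands are positive at $t=2$ and at $t=12$. So $\Gamma$ has real arcs over neighborhoods of these two values.

Third, $-Q(6-t)$ is a square in $\R(\Gamma)$:
\begin{equation}\label{eq:twist}
-Q(6-t)=(t-3)(t-5)(t+5)=\left(\frac{\sqrt{Q(t)}\,\rho_1\rho_{11}}{(t-1)(t-11)}\right)^2 .
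\end{equation}
On a power of $\Gamma$ we write $t_i$ for the function $t$ of the $i$th factor.

\begin{lemma}[Two squares]\label{lemma:squares}
There are a nonempty real Zariski open set $\Gamma^\circ\subset\Gamma$, on which $t$ is regular, and nonzero regular functions $u$ and $\xi=\bar\xi$ on $\Gamma^\circ\times\Gamma^\circ$ such that
\[
u\bar u=\xi^2\,\Phi(t_1+t_2).
\]
\end{lemma}

\begin{proof}
Let $\mathbb K=\R(\Gamma)$ be the function field of the second factor, put $s=t_2$, and let $j$ run over the roots $1,3,11$ of $Q$. Since $\sum_j\rho_j/Q'(j)\ne0$, there is $z\in\mathbb K$ with
\[
\sum_j\frac{\rho_j\,(j-z)}{Q'(j)}=1 .
\]
Let $\alpha\in\mathbb K[T]$ be the polynomial of degree at most two with $\alpha(j)=\rho_j\,(j-z)$. By Lagrange's formula and the choice of $z$, it is monic of degree two. The polynomial $\gamma(T,s)(T-z)^2-\alpha(T)^2$ therefore has degree at most three, and it vanishes at the roots of $Q$. Thus
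\begin{equation}\label{eq:identity}
\gamma(T,s)(T-z)^2=\alpha(T)^2+\beta\,Q(T)
\end{equation}
for some $\beta\in\mathbb K$. At $T=6-s$ the left-hand side vanishes, so $\beta=-\alpha(6-s)^2/Q(6-s)$. By (\ref{eq:twist}), $\beta=b^2$ with $b\in\mathbb K$.

Now put $T=t_1$ in (\ref{eq:identity}) and multiply by $t_1+t_2$. This gives the lemma with
\[
\xi=t_1-z,\qquad u=\bigl(\sqrt{t_1}+i\sqrt{t_2}\bigr)\bigl(\alpha(t_1)+ib\sqrt{Q(t_1)}\bigr).
\]
Both are polynomials in finitely many real rational functions on the two factors. We obtain $\Gamma^\circ$ by removing the poles of these functions.
\end{proof}

On $(\Gamma^\circ)^4$ let $u,\xi$ refer to the first two factors and $u',\xi'$ to the last two. Define
\begin{equation}\label{eq:lambda}
\lambda=t_1+t_2+t_3+t_4-12,\qquad
q=\begin{pmatrix}\xi'u&-\xi\bar u'\\ \xi u'&\xi'\bar u\end{pmatrix}.
\end{equation}
Since $\Phi(12-r)=-\Phi(r)$, the polynomial $\Phi(r)+\Phi(r')$ is divisible by $r+r'-12$. Hence
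\begin{equation}\label{eq:det}
\det q=(\xi\xi')^2\bigl(\Phi(t_1+t_2)+\Phi(t_3+t_4)\bigr)=\lambda\mu
\end{equation}
with a regular function $\mu$. Both $q$ and $\lambda$ commute with the quaternionic structure $(f_1,f_2)\mapsto(-\bar f_2,\bar f_1)$ on $\cO^2$. So
\[
\cM=\cO^2/(q\,\cO^2+\lambda\,\cO^2)
\]
is a quaternionic sheaf on $(\Gamma^\circ)^4$, supported in $\{\lambda=0\}$. Its key property is that it has rank one, rather than two, along this hypersurface.

\begin{lemma}\label{lemma:M}
Outside a subvariety of codimension at least two, $\cM$ is locally isomorphic to $\cO/(\lambda)$ as an $\cO$-module.
\end{lemma}

\begin{proof}
Where $\lambda\ne0$ both sheaves vanish. Where $\xi'u\ne0$, row and column operations reduce $q$ to $\operatorname{diag}(1,\lambda\mu)$ by (\ref{eq:det}), so that $\cM\cong\cO/(\lambda)$. It remains to show that $\xi'u$ does not vanish identically on any irreducible component $Z$ of $\{\lambda=0\}$.

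We have $\dim Z=3$. The fibres of the projection of $Z$ to the first two factors lie in curves $t_3+t_4={\rm const}$. So this projection is dominant and $u|_Z\not\equiv0$. In the same way $\xi'|_Z\not\equiv0$.
\end{proof}

\section{The Existence of a Band with Odd Index}

We first recall the index of Fu, Kane and Mele \cite{FKM}, in its formulation by determinant bundles \cite{DG}.

Every line bundle of class AI on $\T^d$ has a {\it real frame}, that is, a nowhere vanishing continuous section with $\Theta e=e$. Indeed, $k\mapsto-k$ acts trivially on $H^2(\T^d;\Z)$, so $c_1=-c_1=0$. Take a section $s$ of unit length for an invariant metric. Then $\Theta s=\phi s$ with $|\phi|=1$, and $\Theta^2=1$ gives $\phi(-k)=\phi(k)$. So $\phi=e^{i\theta}$ with an even periodic function $\theta$, and $e^{i\theta/2}s$ is real.

The fixed points of $k\mapsto-k$ are $\pi\epsilon$, $\epsilon\in\{0,1\}^d$. The ratio $\phi$ of two real frames satisfies $\phi(-k)=\overline{\phi(k)}$. Write $\phi=\exp(in\cdot k+\psi)$ with $\psi$ periodic. Then $\overline{\psi(k)}-\psi(-k)$ is constant, so $\operatorname{Im}\psi$ has the same value at all fixed points. Thus $\sign\phi(\pi\epsilon)=\pm(-1)^{n\cdot\epsilon}$ with a common sign, and
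\begin{equation}\label{eq:units}
\prod_\epsilon\sign\phi(\pi\epsilon)=1\qquad\text{if } d\ge2 .
\end{equation}

The top exterior power of a quaternionic vector space contains a distinguished real ray, spanned by the nonzero products $v_1\wedge\Theta v_1\wedge\dots\wedge v_n\wedge\Theta v_n$. It is well defined because $GL_n(\mathbb H)$ is connected. We call its elements {\it positive}. In a short exact sequence of quaternionic spaces, positive elements multiply to positive elements.

For a bundle $E$ of class AII on $\T^d$, $d\ge2$, choose a real frame $e$ of $\det E$ and put
\[
\nu(E)=\prod_\epsilon\sign e(\pi\epsilon).
\]
By (\ref{eq:units}) this does not depend on $e$. The index $\nu$ is multiplicative under direct sums. It equals $1$ on bundles pulled back from $\T^{d-1}$, since with a pulled back frame each sign occurs twice. For $d\ge3$ we have
\begin{equation}\label{eq:faces}
\nu(E)=\nu(E|_{k_d=0})\;\nu(E|_{k_d=\pi}).
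\end{equation}

\begin{prop}\label{prop:odd}
There is a Gaussian bundle of class AII on $\T^4$ with $\nu=-1$.
\end{prop}

\begin{proof}
{\bf Step 1: transport to the Jacobian.} Let $J$ be the Jacobian of $\Gamma$, a real abelian variety, and let $A=J^4$. Using a real base point, we identify $J$ with the variety of divisor classes of degree $g$. By Jacobi's inversion theorem the map $\operatorname{Sym}^g\Gamma\to J$ is birational \cite[Ch.~2, \S2]{GH}. So there is a nonempty real Zariski open set $J^\circ\subset J$ with the following properties. Each $\mathsf a\in J^\circ$ is the class of a unique effective divisor $D_{\mathsf a}$; this divisor consists of $g$ distinct points of $\Gamma^\circ$; and these points give local coordinates on $J^\circ$.

Put $A^\circ=(J^\circ)^4$ and
\[
Y=\{(\mathsf a_1,\dots,\mathsf a_4;\,p_1,\dots,p_4)\in A^\circ\times(\Gamma^\circ)^4:\ p_i\in D_{\mathsf a_i}\}.
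\]
The projection $\varpi:Y\to A^\circ$ is a finite unramified covering of degree $g^4$, and the projection $\kappa:Y\to(\Gamma^\circ)^4$ is a submersion. Both are real. On $A^\circ$ we define a quaternionic sheaf and a real regular function by
\[
\cF^\circ=\varpi_*\kappa^*\cM,\qquad
\Lambda(\mathsf a_1,\dots,\mathsf a_4)=\prod_{p_1\in D_{\mathsf a_1}}\cdots\prod_{p_4\in D_{\mathsf a_4}}\lambda(p_1,\dots,p_4).
\]
The sheaf $\cF^\circ$ is supported in $\{\Lambda=0\}$.

For a torsion sheaf $\cF$, let $\operatorname{div}\cF$ be the sum of all prime divisors, each weighted by the length of $\cF$ at its generic point. By Lemma \ref{lemma:M}, outside codimension two $\cF^\circ$ is, locally in the complex topology, the direct sum of the sheaves $\cO/(\lambda\circ\kappa)$ over the sheets of $\varpi$. Consequently
\begin{equation}\label{eq:div}
\operatorname{div}\cF^\circ=\operatorname{div}\Lambda\quad\text{on }A^\circ .
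\end{equation}

{\bf Step 2: sixteen real points.} Choose real points $p^0,r_1,\dots,r_{g-1}$ of $\Gamma^\circ$ with $|t-2|<\frac14$, and a real point $p^1$ with $|t-12|<\frac14$. Real arcs are Zariski dense in $\Gamma$, so we may assume that both classes
\[
\mathsf a^0=[p^0+r_1+\dots+r_{g-1}],\qquad \mathsf a^1=[p^1+r_1+\dots+r_{g-1}]
\]
lie in $J^\circ$. On a quadruple of the chosen points, $\lambda$ is positive if $p^1$ occurs and negative otherwise, by (\ref{eq:lambda}).

For $\epsilon\in\{0,1\}^4$ let $\mathsf a^\epsilon=(\mathsf a^{\epsilon_1},\dots,\mathsf a^{\epsilon_4})$. Then $\Lambda(\mathsf a^\epsilon)\ne0$. In the product of these $16$ numbers, a quadruple with $l$ entries among the $r_i$ occurs $2^l$ times. So only the quadruples $(p^{\epsilon_1},\dots,p^{\epsilon_4})$ affect the sign, and $\lambda$ is negative on exactly one of them. Hence
\begin{equation}\label{eq:sign}
\prod_\epsilon\Lambda(\mathsf a^\epsilon)<0 .
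\end{equation}

{\bf Step 3: a torus through these points.} Write $J=\C^g/L$, with $\sigma$ induced by complex conjugation. Let $z_0$ and $z_0+w$ be lifts of $\mathsf a^0$ and $\mathsf a^1$. Since both points are real, $z_0-\bar z_0$ and $w-\bar w$ belong to $L$. Therefore
\[
c_\tau(k)=z_0+\frac{\tau|k|\operatorname{Re}w+ik\operatorname{Im}w}{\pi},\qquad |k|\le\pi,\quad0\le\tau\le1,
\]
is a homotopy of closed loops in $J$ with $c_\tau(-k)=\sigma c_\tau(k)$. The product of four copies is an equivariant homotopy $\iota_\tau:\T^4\to A$. At one end we have $\iota_1(\pi\epsilon)=\mathsf a^\epsilon$. At the other end, $\iota_0$ extends to an affine map $X\to A$ commuting with $\sigma$.

For any quaternionic vector bundle $V$ on $A$, the bundle $\iota_1^*V\cong\iota_0^*V$ is thus Gaussian by Lemma \ref{lemma:abelian}. It remains to find $V$ with $\nu(\iota_1^*V)=-1$.

\medskip
{\bf Step 4: a resolution and its determinant.} Extend $\cF^\circ$ to a quaternionic coherent sheaf $\cF$ on $A$. To do so, take any coherent extension inside the direct image of $\cF^\circ$ \cite[Ex.~II.5.15]{Hartshorne} and add its image under $\Theta$. For a sufficiently ample real line bundle $\cL$, the map $H^0(\cF\otimes\cL)\otimes\cL^{-1}\to\cF$ is an equivariant surjection. Repeat this with the kernel. Since $A$ is smooth, the kernel is locally free after $n=\dim A$ steps. We obtain a resolution
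\[
0\to V_n\to\dots\to V_1\to V_0\to\cF\to0
\]
by quaternionic vector bundles. Consider the real line bundle
\[
\mathcal D=\bigotimes_i(\det V_i)^{(-1)^i}.
\]
Off the support of $\cF$ the complex $V_\bullet$ is exact. If $I_i\subset V_i$ denotes the image of $V_{i+1}$ there, then $\det V_i=\det I_i\otimes\det I_{i-1}$, and the factors in $\mathcal D$ cancel. This gives a canonical real section $\delta$ of $\mathcal D$, with no zeros off the support. At a real point off the support all the $I_i$ are quaternionic spaces, so $\delta$ is positive. This applies to the points $\mathsf a^\epsilon$.

The determinant of a generically exact complex of vector bundles has as its divisor the alternating sum of the divisors of the homology sheaves; see \cite{KnM} or \cite[Appendix A]{GKZ}. In our case this says that $\operatorname{div}\delta=\operatorname{div}\cF$. By (\ref{eq:div}), the divisor of the real rational section $\delta/\Lambda$ is supported in $A\setminus A^\circ$. Every prime divisor in this set is pulled back from one of the four factors. Hence
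\[
\operatorname{div}(\delta/\Lambda)=\sum_{l=1}^4\operatorname{pr}_l^*C_l ,
\]
where the $C_l$ are real divisors on $J$ supported outside $J^\circ$. Let $s_l$ be the canonical rational section of $\cO(C_l)$. We obtain an isomorphism of real line bundles
\begin{equation}\label{eq:split}
\mathcal D\cong\bigotimes_l\operatorname{pr}_l^*\cO(C_l),\qquad\text{under which}\quad\delta=\Lambda\cdot\bigotimes_l\operatorname{pr}_l^*s_l .
\end{equation}

{\bf Step 5: the index.} Real frames of the bundles $\iota_1^*\det V_i$ give a real frame $e$ of $\iota_1^*\mathcal D$. Since $\delta$ is positive at each $\mathsf a^\epsilon$,
\[
\prod_i\nu(\iota_1^*V_i)=\prod_\epsilon\sign\frac{\delta(\mathsf a^\epsilon)}{e(\pi\epsilon)} .
\]
By (\ref{eq:units}) we may compute the right-hand side with any real frame. Using (\ref{eq:split}), take $e=\bigotimes_l e_l(k_l)$, where $e_l$ is a real frame of $c_1^*\cO(C_l)$ on the circle. Then
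\[
\frac{\delta(\mathsf a^\epsilon)}{e(\pi\epsilon)}=\Lambda(\mathsf a^\epsilon)\prod_{l=1}^4\frac{s_l(\mathsf a^{\epsilon_l})}{e_l(\pi\epsilon_l)} .
\]
Each ratio $s_l/e_l$ is a nonzero real number which occurs eight times in the product over $\epsilon$. So (\ref{eq:sign}) gives $\prod_i\nu(\iota_1^*V_i)=-1$. At least one of the Gaussian bundles $\iota_1^*V_i$ therefore has index $-1$.
\end{proof}

\section{End of proof of the main theorem}

Call an element of a $K$-group {\it Gaussian} if it is a difference of Gaussian bundles. By Lemma \ref{lemma:approx} it suffices to show that all elements are Gaussian.

\medskip
{\bf Class A.} We need only a Gaussian line bundle of Chern number $\pm1$ on $\T^2$. For completeness we recall the usual construction by theta functions. Put
\[
\theta_\alpha(k)=\sum_{n\in\Z}e^{-(k_1+2\pi n-\alpha)^2}e^{ink_2},\qquad\alpha\in\{0,\pi\}.
\]
For real $k$, one of these two series has a term with $|k_1+2\pi n-\alpha|\le\pi/2$, and this term exceeds all the others together in modulus. So the vector $\theta=(\theta_0,\theta_\pi)$ does not vanish on $\R^2$. It is periodic in $k_2$ and satisfies $\theta(k_1+2\pi,k_2)=e^{-ik_2}\theta(k)$. It therefore spans a band $\mathsf L$ of rank one and Chern number $\pm1$.

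The two vectors $\overline{\theta_\alpha(\bar k)}\,\theta(k)$ are holomorphic and periodic, and they span $\mathsf L$. Their entries lie in $\mathcal G$, because $|\theta(x+iy)|\le Ce^{|y|^2}$ for $|x_1|\le\pi$. Thus $\mathsf L$ is Gaussian, and so is every element of $K(\T^d)$.

\medskip
{\bf Classes AI and AII.} We treat both classes at once, by induction on $d$. For $d=0$ all bundles are trivial. For $d\ge1$, the terms of (\ref{eq:KR}) other than the top one are Gaussian by the inductive assumption. So we must show that the top coefficients of Gaussian elements generate $KO_{j-d}$.

For $1\le d\le3$ this group vanishes except in class AII with $d=2,3$, where it is $\Z_2$. Proposition \ref{prop:odd} and (\ref{eq:faces}) give Gaussian bundles with $\nu=-1$ on $\T^4$, $\T^3$ and $\T^2$. The homomorphism $\nu$ is trivial on the lower terms of (\ref{eq:KR}), so the top coefficients of these bundles are not divisible by two. This settles $d\le3$.

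In class AII with $d=4$ the group is $\Z$, and we have just found a Gaussian bundle with odd top coefficient. For a second one, let $F_k=\mathsf L_{(k_1,k_2)}\otimes\mathsf L_{(k_3,k_4)}$ and consider the Gaussian band
\[
F_k\oplus\overline{F_{-k}},\qquad\Theta(v_1,v_2)=(-\bar v_2,\bar v_1).
\]
Both summands have the same value $\int\operatorname{ch}_2=\pm1$, so the sum has $\int\operatorname{ch}_2=\pm2$. Now $\int\operatorname{ch}_2$ is an integer-valued homomorphism which vanishes on the lower terms of (\ref{eq:KR}). Hence the top coefficient of this band divides $2$. Together with an odd integer it generates $\Z$. In particular there is a Gaussian element $\zeta\in KR^{-4}(\T^4)$ with top coefficient $1$.

Finally, let $d\ge4$ and $j\in\{0,4\}$, and take any element of $KO_{j-d}=KO_{(j-4)-(d-4)}$. By the inductive assumption it is the top coefficient of a Gaussian element $\eta\in KR^{-(j-4)}(\T^{d-4})$. The external tensor product $\zeta\otimes\eta\in KR^{-j}(\T^d)$ is Gaussian and has the same top coefficient, up to sign. This completes the induction and proves Theorem \ref{thm:main}. \hfill$\square$

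\end{document}
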